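\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem 4.1}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Higher pullbacks as powers of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Williams' theorem that the higher pullbacks of a modular form on $\mathrm{O}(2,\ell)$ are modular forms on special cycles, and cusp forms in positive order. The even and odd parts of a modular form in a normal direction are functions on an open subset of the complexified sublattice. Each higher pullback is a power of the Laplacian applied to one of these two functions, so its transformation law requires no computation.
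\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the modularity of the \emph{higher pullbacks} introduced by Williams \cite{W}. Suppose $L \subseteq \Lambda$ are even lattices of signatures $(2,n)$ and $(2,\ell)$. A modular form $F$ for $\Lambda$ restricts to a modular form for $L$, and so do its first normal derivatives. Normal derivatives of order $N \ge 2$ generally do not. The $N^{\text{th}}$ pullback $P_N^L F$ corrects them by terms involving the tangential Laplacian, with coefficients taken from a Gegenbauer polynomial (Definition \ref{def}). We will reprove the main theorem of \cite{W}, including the formula for the Fourier coefficients:

\begin{mainthm}[Williams]
If $F$ is a modular form of weight $k$ for $\Lambda$, then for all $N \ge 0$ and $v_1,\dots,v_N \in L^{\perp} \otimes \C$ the function $P_N^L F(z;v_1,\dots,v_N)$ is a modular form of weight $k+N$ for $L$. It is cuspidal when $N \ge 1$.
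\end{mainthm}

The idea is to solve the equation of the isotropic cone for the normal coordinate. View $F$ as a homogeneous function on that cone and let $v$ be a normal vector with $Q(v) = -1$. For $Z \in L \otimes \C$, the vector $Z + wv$ is isotropic exactly when $w^2 = Q(Z)$. Separating the even and odd parts in $w$, we can therefore write
$$F(Z+wv) = F_0(Z) + w F_1(Z),$$
where $Z$ now varies in an \emph{open} subset of the vector space $L \otimes \C$. If $\square$ is the Laplacian of this vector space, then the functions $\square^a F_0$ and $\square^a F_1$ are visibly homogeneous and invariant under the modular group of $L$. The product rule shows that on the cone $Q(Z)=0$ they are nonzero multiples of $P_{2a}^L F$ and $P_{2a+1}^L F$. Each Taylor coefficient of $F$ contributes at most one term of the Gegenbauer polynomial, and nothing has to cancel.

Several proofs of the transformation law are known. The proof in \cite{W} chooses generators of the real orthogonal group, works out how powers of the Laplacian and of the normal derivative behave under an inversion, and collapses the resulting triple sum. In codimension one the operators are the holomorphic versions of Juhl's conformally covariant operators \cite{J}. These were also obtained as residues of integral operators by Kobayashi and Speh \cite{KS}, and by the F-method (\cite{KOSS}, \cite{KP}), which passes through Verma modules and an algebraic Fourier transform to reach the Gegenbauer differential equation. The proof closest to ours is that of Clerc, who composes $N$ second-order operators whose covariance can be seen on the cone (\cite{C1}, Section 7) and then finds the symbol of the composite from a recurrence and the Rodrigues formula (\cite{C2}, Section 5.3). The argument below uses no generators, no representation theory and no property of the Gegenbauer polynomials other than their definition, and it treats all weights alike.

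Both of our ingredients come from conformal geometry. Lemma \ref{lem} iterates the classical $\mathfrak{sl}_2$ identity by which Graham, Jenne, Mason and Sparling \cite{GJMS} showed that, in one special weight, $\square^a$ does not depend on how a function is extended off the cone. (Here $F$ supplies the extension, so any weight is allowed.) Using the square of the normal variable as a coordinate transverse to the cone is how Fefferman and Graham pass between Poincar\'e and ambient metrics (\cite{FG}, Chapter 4). Related boundary operators, written as products of second-order operators, appear in \cite{GW}, \cite{JO} and \cite{FLY}. We are not aware of an earlier proof that combines the two ingredients as in Theorem \ref{formula}. No result of the papers just cited is assumed.

Section 2 fixes notation and proves a lemma on the Laplacian. Section 3 treats a single normal direction, and Section 4 deduces the theorem.

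\section{Orthogonal modular forms}

\subsection{The cone and the upper half-space}
Let $(\Lambda,Q)$ be an even lattice of signature $(2,\ell)$, with bilinear form $\langle x,y \rangle = Q(x+y)-Q(x)-Q(y)$, and let $L \subseteq \Lambda$ be a sublattice of signature $(2,n)$, $n \ge 1$. Its complement $L^{\perp}$ is negative definite. Put $V = \Lambda \otimes \R$ and $W = L \otimes \R$. Fix one of the two components $E_{\Lambda}$ of
$$\{Z \in V_{\C} : \; Q(Z) = 0, \; \langle Z, \overline{Z} \rangle > 0\},$$
and use the component $E_L = E_{\Lambda} \cap W_{\C}$ for $L$.

The modular group $\Gamma_{\Lambda}$ consists of those $M$ in the identity component $\mathrm{SO}^+(V)$ with $(M-1)\Lambda' \subseteq \Lambda$. We let $\mathrm{SO}^+(W)$ act on $V$ by fixing $L^{\perp}$ pointwise. Then $\Gamma_L \subseteq \Gamma_{\Lambda}$, because the orthogonal projection to $W$ maps $\Lambda'$ into $L'$.

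A \emph{hyperbolic pair} consists of isotropic vectors $e,e' \in V$ with $\langle e,e' \rangle = 1$. Given such a pair, let $V_0$ be its orthogonal complement and write
$$(\alpha,z,\gamma) = \alpha e + z + \gamma e', \qquad Q(\alpha,z,\gamma) = \alpha \gamma + Q(z), \qquad z \in V_0 \otimes \C.$$
The points of $E_{\Lambda}$ are the nonzero multiples of the vectors $(-Q(z),z,1)$ with $z$ in the upper half-space $\HH_{\Lambda} = V_0 + iC_{\Lambda}$, where $C_{\Lambda}$ is one of the two cones of positive vectors in $V_0$. If the pair lies in $W$, the corresponding objects for $L$ are $W_0 = V_0 \cap W$, $C_L = C_{\Lambda} \cap W$ and $\HH_L = W_0 + iC_L$. Pairs in $W$ exist since $n \ge 1$, although they need not be rational.

\subsection{Modular forms}
A function has \emph{weight} $k \in \mathbb{Z}$ if it is homogeneous of degree $-k$. Once a hyperbolic pair is chosen, holomorphic functions $F$ of weight $k$ on $E_{\Lambda}$ correspond to holomorphic functions $f$ on $\HH_{\Lambda}$ by
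\begin{equation}\label{tube}
F(\alpha,z,\gamma) = \gamma^{-k} f(z/\gamma), \qquad (\alpha,z,\gamma) \in E_{\Lambda}.
\end{equation}
If $F$ is invariant under $\Gamma_{\Lambda}$ and the pair is rational, then $f$ is periodic and has a Fourier series $f(z) = \sum_{\xi} c(\xi) e^{2\pi i \langle \xi,z \rangle}$ indexed by a lattice in $V_0$. As usual, an invariant $F$ is a \emph{modular form} if this series is supported on $\overline{C_{\Lambda}}$ for every rational pair, and a \emph{cusp form} if it is always supported on $C_{\Lambda}$. The same definitions apply to $L$.

\subsection{The two Laplacians}
The Laplacian of a quadratic space with inverse Gram matrix $(s^{ij})$ is the holomorphic operator $\frac{1}{2} \sum_{i,j} s^{ij} \partial_i \partial_j$ on its complexification. It is independent of the basis, commutes with isometries, and multiplies $e^{\langle \lambda, \cdot \rangle}$ by $Q(\lambda)$. We write $\square$ for the Laplacian of $W$ and, given a hyperbolic pair in $W$, we write $\Delta$ for that of $W_0$. Thus
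\begin{equation}\label{box}
\square = \partial_{\alpha} \partial_{\gamma} + \Delta.
\end{equation}
Let $(x)_j = x(x+1) \cdots (x+j-1)$ denote the rising factorial.

\begin{lem}\label{lem}
Let $a,j \ge 0$ be integers, and let $h$ be holomorphic and homogeneous of degree $-\sigma - n/2 - 2j$ on an open cone in $W_{\C}$. At points where $Q = 0$,
$$\square^a (Q^j h) = \begin{cases} (-1)^j \dfrac{a!}{(a-j)!} \, (\sigma + a)_j \, \square^{a-j} h & \text{if } j \le a, \\[4pt] 0 & \text{if } j > a. \end{cases}$$
\end{lem}

\begin{proof}
This is clear if $a = 0$ or $j = 0$, so let $a,j \ge 1$. If $g$ is homogeneous of degree $d$, then the product rule, Euler's identity and $\square Q = 1 + n/2$ give $\square(Qg) = Q \square g + (d + 1 + n/2) g$. Applying this to $g, \square g, \dots, \square^{a-1} g$ in turn, we find
$$\square^a(Qg) - Q \square^a g = \sum_{r=0}^{a-1} (d - 2r + 1 + n/2) \, \square^{a-1} g = a(d + 2 - a + n/2) \, \square^{a-1} g.$$
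Take $g = Q^{j-1} h$, so that $d = -\sigma - n/2 - 2$. Where $Q = 0$ we obtain
$$\square^a(Q^j h) = -a(\sigma + a) \, \square^{a-1}(Q^{j-1} h).$$
The claim follows by induction from the case $(a-1,j-1,\sigma+2)$.
\end{proof}

\section{Pullbacks in one normal direction}

In this section $F$ is any holomorphic function of weight $k$ on $E_{\Lambda}$. We choose a hyperbolic pair in $W$, let $f$ be as in \eqref{tube}, and write
$$s = k - n/2, \qquad N = 2a + \eps, \quad \eps \in \{0,1\}.$$

\begin{defn}[\cite{W}, Section 3]\label{def}
The \emph{$N^{th}$ pullback} of $F$ in the direction $v \in L^{\perp} \otimes \C$ is
$$P_N^L F(z;v) = (2\pi i)^{-N} \Big( G_N^s\big(\partial_v, -Q(v) \Delta\big) f \Big)(z), \qquad z \in \HH_L,$$
where $\partial_v$ is the derivative along $v$ and $G_N^s$ is the Gegenbauer polynomial
$$G_N^s(x,y) = N! \sum_{j=0}^{a} \frac{(s+\eps+a)_j}{(a-j)! \, (2j+\eps)!} \, x^{2j+\eps} (-y)^{a-j}.$$
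\end{defn}

This is the normalization of \cite{W}, where the same sum is indexed by $n_1 = a-j$ and $n_2 = 2j+\eps$. Through the analogue of \eqref{tube} we also regard $P_N^L F(\,\cdot\,;v)$ as a function of weight $k+N$ on $E_L$.

For the rest of the section let $v \in L^{\perp} \otimes \R$ with $Q(v) = -1$, so that $Q(Z+wv) = Q(Z) - w^2$ for $Z \in W_{\C}$. Set
$$U = \{Z \in W_{\C} : \; Z + wv \in E_{\Lambda} \text{ for both roots } w \text{ of } w^2 = Q(Z)\}.$$
This set is open in $W_{\C}$ because $E_{\Lambda}$ is open in the isotropic cone. It is stable under $\C^{\times}$ and $\mathrm{SO}^+(W)$, and it meets the cone $Q = 0$ in $E_L$. The expressions
\begin{equation}\label{parts}
F_0(Z) = \frac{F(Z+wv) + F(Z-wv)}{2}, \qquad F_1(Z) = \frac{F(Z+wv) - F(Z-wv)}{2w}, \qquad w^2 = Q(Z),
\end{equation}
do not depend on the choice of the root $w$, so they are holomorphic on $U \setminus E_L$.

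\begin{thm}\label{formula}
The functions $F_0$ and $F_1$ extend holomorphically to $U$, and
$$P_N^L F(z;v) = \frac{N!}{(2\pi i)^N a!} \, \big( (-\square)^a F_{\eps} \big)(-Q(z),z,1), \qquad z \in \HH_L.$$
\end{thm}

\begin{proof}
Let $Z = (\alpha,z,\gamma) \in U$ be close to a given point of $E_L$, so that the roots of $w^2 = Q(Z)$ are small. By \eqref{tube} and Taylor's formula,
$$F(Z+wv) = \gamma^{-k} f\Big( \frac{z + wv}{\gamma} \Big) = \sum_{r=0}^{\infty} w^r h_r(Z), \qquad h_r(Z) = \frac{\gamma^{-k-r}}{r!} (\partial_v^r f)(z/\gamma).$$
Therefore
$$F_{\eps} = \sum_{j=0}^{\infty} Q^j h_{2j+\eps}.$$
This series converges uniformly near the given point, so it extends $F_{\eps}$ holomorphically and may be differentiated termwise. The function $h_r$ is homogeneous of degree $-k-r$. It does not involve $\alpha$, so by \eqref{box} the powers of $\square$ act on it as the powers of $\Delta$. At the point $(-Q(z),z,1)$, Lemma \ref{lem} with $\sigma = s + \eps$ now gives
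\[
(-\square)^a F_{\eps} = \sum_{j=0}^a \frac{a! \, (s+\eps+a)_j}{(a-j)! \, (2j+\eps)!} \, (-\Delta)^{a-j} \partial_v^{2j+\eps} f(z) = \frac{a!}{N!} \, G_N^s(\partial_v,\Delta) f(z). \qedhere
\]
\end{proof}

\begin{cor}\label{cov}
As a function on $E_L$, the pullback $P_N^L F(\,\cdot\,;v)$ is independent of the hyperbolic pair, and
$$P_N^L (F \circ M)(Z;v) = P_N^L F(MZ;v) \qquad \text{for all } M \in \mathrm{SO}^+(W).$$
\end{cor}

\begin{proof}
By \eqref{parts}, $F_{\eps}$ has weight $k+\eps$. Hence $\square^a F_{\eps}$ has weight $k+N$, and Theorem \ref{formula} is an identity of functions on all of $E_L$. Neither $F_{\eps}$ nor $\square$ depends on a hyperbolic pair. Finally, $M$ fixes $v$ and preserves $Q$, so $(F \circ M)_{\eps} = F_{\eps} \circ M$, and $\square$ commutes with $M$.
\end{proof}

\begin{ex}
For $N = 2$ we have $F_0 = h_0 + Q h_2 + \cdots$, and $-2\square F_0$ restricts to $(s+1) \partial_v^2 f - 2 \Delta f$. If $f$ is a Siegel modular form in the variable $\left(\begin{smallmatrix} \tau_1 & w \\ w & \tau_2 \end{smallmatrix}\right)$, with $Q$ the determinant and $\HH_L$ the diagonal, then $n = 2$ and this is $(k \partial_w^2 - 2 \partial_{\tau_1} \partial_{\tau_2}) f$ at $w = 0$. On Fourier--Jacobi coefficients it is, up to a constant, the second development coefficient of Eichler and Zagier (\cite{EZ}, \S 3).
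\end{ex}

\section{Pullbacks to special cycles}

By its definition, $P_N^L F(z;v)$ is a homogeneous polynomial of degree $N$ in $v \in L^{\perp} \otimes \C$. The multilinear pullback $P_N^L F(z;v_1,\dots,v_N)$ is the symmetric $N$-linear form with these diagonal values. Similarly, if $B$ is the bilinear form of $L^{\perp}$, and $\lambda \in W_0$ and $\mu \in L^{\perp} \otimes \R$, then $G_N^s(\mu,-Q(\lambda)B/2)$ denotes the symmetric $N$-linear form with diagonal values $G_N^s(\langle \mu,v \rangle, -Q(\lambda)Q(v))$.

\begin{thm}[\cite{W}, Theorem 4.1]\label{main}
Let $F$ be a modular form of weight $k$ for $\Lambda$, let $N \ge 0$, and let $v_1,\dots,v_N \in L^{\perp} \otimes \C$. Then $P_N^L F(z;v_1,\dots,v_N)$ is a modular form of weight $k+N$ for $L$, and it is cuspidal when $N \ge 1$. If $F$ has Fourier coefficients $c(\lambda + \mu)$, with $\lambda \in W_0$ and $\mu \in L^{\perp} \otimes \R$, at a rational hyperbolic pair in $W$, then
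\begin{equation}\label{fourier}
P_N^L F(z;v_1,\dots,v_N) = \sum_{\lambda} \Big( \sum_{\mu} c(\lambda + \mu) \, G_N^{k-n/2}\big(\mu, -Q(\lambda)B/2\big)(v_1,\dots,v_N) \Big) e^{2\pi i \langle \lambda,z \rangle}.
\end{equation}
\end{thm}

\begin{proof}
For $N = 0$ the pullback is the restriction of $F$ to $E_L$. For $N \ge 1$, polarization writes it as a linear combination of diagonal values $P_N^L F(z;v)$ with $v$ real and nonzero, and we can rescale to $Q(v) = -1$ because $L^{\perp}$ is negative definite. By Corollary \ref{cov} and the inclusion $\Gamma_L \subseteq \Gamma_{\Lambda}$, the pullback is therefore a $\Gamma_L$-invariant holomorphic function of weight $k+N$ on $E_L$, and it can be computed with any hyperbolic pair in $W$.

Take any rational pair in $W$. (If there is none, the conditions at the cusps are empty.) The operators $\partial_v$ and $\Delta$ multiply the Fourier term of index $\lambda + \mu$ by $2\pi i \langle \mu,v \rangle$ and $(2\pi i)^2 Q(\lambda)$ respectively, which gives \eqref{fourier}. If $c(\lambda+\mu) \ne 0$ then $\lambda + \mu \in \overline{C_{\Lambda}}$, so
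$$Q(\lambda) \ge -Q(\mu) \ge 0 \qquad \text{and} \qquad \langle \lambda,y \rangle = \langle \lambda + \mu, y \rangle \ge 0 \quad \text{for all } y \in C_L.$$
Thus the inner sums in \eqref{fourier} are finite and $\lambda \in \overline{C_L}$, so the pullback is a modular form. If moreover $\lambda \notin C_L$, then $Q(\lambda) = 0$, which forces $\mu = 0$. For $N \ge 1$ this term vanishes because $G_N^s(0,0) = 0$, so the pullback is a cusp form.
\end{proof}

\begin{rem}
Section 4 of \cite{W} is written for $\Lambda = \Lambda_0 \oplus \mathrm{II}_{1,1}$ and $L = L_0 \oplus \mathrm{II}_{1,1}$, where $L_0 \subseteq \Lambda_0$ are Lorentzian lattices. With the standard basis of $\mathrm{II}_{1,1}$ as hyperbolic pair we have $n = \mathrm{rank}\, L_0$, the indices in \eqref{fourier} lie in $L_0'$ and $(L^{\perp})'$, and \eqref{fourier} is the series given there. The proof above does not need such a splitting, so it also covers cycles such as compact Shimura curves.
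\end{rem}

\end{document}
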